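\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pa}{par}

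\title{Tame Cohen--Macaulay type in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which reduced complete local rings of dimension one with algebraically closed residue field have tame Cohen--Macaulay type, without assuming that they contain a field, and we show that all the others are wild. This extends the classification of Drozd and Greuel from curve singularities to $p$-adic orders. The criterion is stated in terms of the normalization. The usual formulation, that a tame ring of infinite type dominates a plane curve singularity $T_{ab}$, is false in mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{General motivation}
Let $R$ be a reduced complete Noetherian local ring of dimension one. An \emph{$R$-lattice}, or maximal Cohen--Macaulay module, is a finitely generated torsion-free $R$-module. The classification of lattices includes the conjugacy problem for $p$-adic integral matrices killed by a given separable polynomial, and the integral representation theory of finite abelian $p$-groups.

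The ring $R$ has \emph{finite type} if it has finitely many indecomposable lattices up to isomorphism. It is \emph{tame} if the indecomposable lattices of each rank lie in finitely many one-parameter families, and \emph{wild} if their classification contains that of pairs of matrices up to conjugacy. Precise definitions are in \S\ref{sec:families}. We count rings of finite type as tame.

The criterion for finite type goes back to Jacobinski \cite{Ja} and Drozd--Roiter \cite{DR}, and holds in every characteristic. The tame rings were determined by Drozd and Greuel \cite{DG2,DG3}, but only among algebras over an algebraically closed field. This leaves out the arithmetic orders for which the subject was first developed. In this paper we remove the hypothesis that $R$ contains a field.

\subsection{The criterion for tameness}
Assume that the residue field $k$ of $R$ is algebraically closed of characteristic $p>0$. Let $\fm$ be the maximal ideal and let $\cO=\cO_1\times\dots\times\cO_s$ be the normalization. We call the discrete valuation rings $\cO_j$ the \emph{branches}. They need not all have the same characteristic. As $k$ is infinite, we can fix $t\in\fm$ with $\fm\cO=t\cO$. Let $e_j$ be the length of $\cO_j/t\cO_j$, so that $e=\sum e_j$ is the multiplicity of $R$. Consider two conditions.
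\begin{itemize}
\item[(F)] Either $e\le2$, or $e=3$ and $\fm\not\subset Rt+t^2\cO$.
\item[(T)] We have $e\in\{3,4\}$, and there is $y\in R\cap t^{5-e}\cO$ such that the residues $c_j\in k$ of $y/t^{5-e}$ on the branches satisfy
\[\sum_{j:\ c_j=c}e_j\le2\qquad\text{for every }c\in k.\]
\end{itemize}
The first is the classical criterion for finite type.

\begin{thm}\label{thm:main}
The ring $R$ is tame if and only if it satisfies \textup{(F)} or \textup{(T)}. Otherwise it is wild.
\end{thm}

In particular, the theorem gives the type of every reduced commutative $\mathbb Z_p$-order after extension of scalars to $W(\overline{\mathbb F}_p)$.

The proof uses Witt coordinates to regard the isomorphism classes of lattices as a constructible set over $k$. Tameness is equivalent to linear growth of its dimension with the rank. If (T) holds, we degenerate $R$ to a graded curve singularity over $k$. The carries in Witt vector addition have lower weight than the main terms, so the dimension cannot drop in the limit, where it is controlled by the theorem of Drozd and Greuel. This inequality goes in the wrong direction for wildness. There we pass to overrings and isolate classes of lattices whose classification does not depend on the characteristic of the ring.

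\subsection{Examples}
Write $W=W(k)$ and let $\fj$ be the radical of $\cO$.

\begin{ex}
Let $a_1,\dots,a_s\in pW$ be distinct and let $R=W[x]/\prod(x-a_j)$. Then $t=p$ and $e=s$. For $s=3$ the ring is of finite type, tame of infinite type, or wild according as $\min_{i\ne j}v_p(a_i-a_j)$ is $1$, $2$, or larger. For $s=4$ it is tame exactly when no three of the $a_j$ are congruent modulo $p^2$. For $s\ge5$ it is wild.
\end{ex}

\begin{ex}
Let $\cO=W\times W[\sqrt p\,]^3$ and $R=W+\fj$. Then $e=4$ and every vector of residues occurs, so $R$ is tame. Let $R_0\subset R$ be a complete local subring with the same residue field and normalization, whose maximal ideal has two generators. We claim that $R_0$ is wild. Its multiplicity is at least $4$, and we may assume that it equals $4$. The residue vectors in (T) then form a space of dimension at most $2$. It contains $(1,1,1,1)$, and it contains $(1,0,0,0)$ because $p\in R_0$. So (T) fails for $R_0$.

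Thus a tame ring need not dominate any tame plane curve, in contrast with Theorem \ref{thm:DG} below.
\end{ex}

\subsection{Related works in the literature}
The closest work is \cite{DG2,DG3}. We use its main theorem, and the overrings in \S\ref{sec:wild} are analogues of those in \cite{DG2}. For a recent interpretation of that theorem over $\mathbb C$ see \cite{HN}. In mixed characteristic, tameness or wildness was known for special classes of orders, notably group rings \cite{Na,Ya,Die}. We know of no earlier general criterion. For notions of wildness without a ground field, compare \cite{Arn,RS}.

Section \ref{sec:reduction} adapts Drozd's reduction algorithm \cite{Dr}; see also \cite{CB,Se}, and \cite{DG1} for lattices. These references work over a field, so we prove the version we need. Semicontinuity of the number of parameters over a field is due to Kn\"orrer, Drozd--Greuel and Geiss; see \cite{DG3,Ge}. The passage from modules over Witt vectors to varieties over $k$ is due to Greenberg \cite{Gr}.

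\subsection{Organization of the article}
In \S\ref{sec:lattices} we define families and the number of parameters, and state the results we quote. In \S\ref{sec:reduction} we show that this number detects tameness. The tame case of the main theorem is proved in \S\ref{sec:tame} and the wild case in \S\ref{sec:wild}.

\subsection{Notations and conventions}
The ring $R$ is canonically a $W$-algebra. Tensor products are over $W$ unless indicated otherwise. A bar denotes reduction modulo $p$, and $[\la]$ is the Teichm\"uller lift of $\la\in k$. We put $J_d(\la)=W[x]/(x-[\la])^d$.

For $\bn=(n_j)$ we put $F_\bn=\bigoplus\cO_j^{n_j}$ and $|\bn|=\sum n_j$. A lattice $L$ has \emph{rank} $\bn$ if its $\cO$-span $\cO L$, formed over the total ring of fractions, is isomorphic to $F_\bn$. Lattices satisfy the Krull--Schmidt theorem.

\section{Families of lattices}\label{sec:lattices}
\subsection{Tame and wild rings}\label{sec:families}
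Let $\Gamma$ be the free algebra $W\langle X,Y\rangle$, or $W[x,h^{-1}]$ with $\bar h\ne0$. All $\Gamma$-modules are assumed finite free over $W$. A \emph{$\Gamma$-family} is an element $\Phi\in\Hom_R(R^m,F_\bn)\otimes\Gamma$ such that, for every $\Gamma$-module $Z$, the lattice
\[L_\Phi(Z)=\mathrm{Im}(R^m\otimes Z\to F_\bn\otimes Z)\]
spans $F_\bn\otimes Z$ over $\cO$.

\begin{defn}
The ring $R$ is \emph{tame} if for each rank there are finitely many families $\Phi$ over rings $W[x,h^{-1}]$ such that every indecomposable lattice of that rank is isomorphic to some $L_\Phi(J_1(\la))$.

It is \emph{wild} if there is a $W\langle X,Y\rangle$-family $\Phi$ with the following property. Whenever $\bar Z$ and $\bar Z'$ are indecomposable, $L_\Phi(Z)$ is indecomposable, and $L_\Phi(Z)\cong L_\Phi(Z')$ implies $\bar Z\cong\bar Z'$.
\end{defn}

\subsection{The matrix problem}
Fix $N\ge3$ with $\fc=t^N\cO\subset R$, and put $\sR=R/\fc$, $\sO=\cO/\fc$. We write finitely generated projective $\sR\times\sO$-modules as pairs $P=(P',P'')$. Put
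\[B(P,Q)=\Hom_\sR(P',Q''),\qquad B^+(P,Q)=\Hom_\sR(P',\fj Q'').\]
A \emph{matrix} is a pair $(P,b)$ with $b\in B(P,P)$. A morphism $(P,b)\to(Q,b')$ is a map $f:P\to Q$ with $fb=b'f$. The matrix is \emph{generating} if $b(P')$ spans $P''$ over $\sO$.

Modulo $B^+$, a matrix is a representation over $k$ of the star quiver with arrows $0\to j$ for $1\le j\le s$. It is generating if and only if all these arrows are surjective.

For a generating matrix with $P''=F_\bn/\fc F_\bn$, let $L(b)\subset F_\bn$ be the inverse image of $b(P')$.

\begin{lem}\label{lem:matrix}
The map $b\mapsto L(b)$ induces bijections on isomorphism classes
\begin{enumerate}
\item from indecomposable generating matrices other than $\sR\to0$ to indecomposable lattices;
\item from generating matrices on $P_\bn=(\sR^m,F_\bn/\fc F_\bn)$, where $m=\sum e_jn_j$, to lattices of rank $\bn$.
\end{enumerate}
\end{lem}
\begin{proof}
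A lattice $L$ with $\cO L=F_\bn$ contains $\fc F_\bn=\fc L$. Maps of lattices extend to their $\cO$-spans, and automorphisms of $F_\bn/\fc F_\bn$ lift to $F_\bn$. So lattices are classified by the submodules $L/\fc F_\bn$. A surjection from a free $\sR$-module onto this submodule is the sum of a projective cover and copies of $\sR\to0$. These constructions respect direct sums. Finally, $L/tL$ has length $m$, so $m$ elements generate $L$.
\end{proof}

\subsection{The number of parameters}
In a $W$-module of finite length, choose elements $\omega_\alpha$ adapted to a composition series. Every element is uniquely $\sum[c_\alpha]\omega_\alpha$ with $c_\alpha\in k$. In these coordinates, addition and $W$-bilinear maps are given by polynomials in $p$-power roots of the variables. Hence the sets of matrices, the relations and the maps between them that occur below are constructible over $k$.

A constructible equivalence relation has a constructible quotient, by elimination of imaginaries for algebraically closed fields \cite{Po}. By Lemma \ref{lem:matrix}(2), the isomorphism classes of lattices of rank $\bn$ therefore form a constructible set. Let $\pa_R(\bn)$ be its dimension. It does not depend on $N$.

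\begin{lem}\label{lem:par}
If $R$ is tame, then $\pa_R(\bn)\le|\bn|$ for all $\bn$. If $R$ is wild, then $\pa_R(d\bn)\ge d^2$ for some $\bn$ and all $d\ge1$.
\end{lem}
\begin{proof}
A lattice of rank $\bn$ has at most $|\bn|$ indecomposable summands. In the tame case the set of classes is thus covered by the images of finitely many constructible sets of dimension at most $|\bn|$.

In the wild case, apply the family to the entrywise Teichm\"uller lifts of irreducible pairs of $d\times d$ matrices. These pairs form a set of dimension $2d^2$. Each fiber of the resulting map to classes of lattices lies in one conjugacy class, of dimension at most $d^2$.
\end{proof}

\subsection{Finite type and equal characteristic}
By \cite[Theorem 4.10]{LW}, $R$ has finite type if and only if the $R$-module $\cO$ has at most three generators and $(\fm\cO+R)/R$ is cyclic. The minimal numbers of generators of these modules are $e$ and $\dim_k t\cO/(\fm+t^2\cO)$. So finite type is equivalent to (F).

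The plane curve singularities $T_{ab}$, for $1/a+1/b\le1/2$, are given in characteristic zero by the reduced equations $x^a+y^b+\la x^2y^2$, with $\la\ne0$ when $1/a+1/b<1/2$. In any characteristic they are described by their branches. For $a,b\ge4$, $T_{ab}$ is a union of double points $A_{a-3}$ and $A_{b-3}$ with no common tangent. The curve $T_{3b}$ is a union of $A_{b-3}$ and a smooth branch meeting it with intersection number $4$. In particular $T_{ab}$ has at least two branches, each of multiplicity at most two.

\begin{thm}[{Drozd--Greuel \cite{DG1,DG2}, \cite[Theorem 4.13]{DG3}}]\label{thm:DG}
Let $K$ be an algebraically closed field of any characteristic. Let $R$ be a reduced complete local $K$-algebra of dimension one, with residue field $K$ and of infinite type. If $R$ contains a ring of type $T_{ab}$ with the same normalization, it is tame. Otherwise it is wild.
\end{thm}

\begin{rem}\label{rem:DG}
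Families in these references are given by finitely generated modules $M$ over $R\otimes_KD$, where $D$ is an affine domain. In the wild case $D$ is the coordinate ring of pairs of $d\times d$ matrices. The localization of $\cO_j\otimes_KD$ at the prime generated by a uniformizer of $\cO_j$ is a discrete valuation ring. After inverting one element outside that prime, $M\otimes_R\cO_j$ is therefore the sum of a free module and a module killed by a power of $t$.

On a dense open subset of $\mathrm{Spec}\,D$, the family is thus given by a generating matrix that depends algebraically on the parameter. So the proof of Lemma \ref{lem:par} applies. In the tame case $\pa_R(\bn)\le|\bn|$, and in the wild case $\pa_R(\bn)/|\bn|$ is unbounded. We use Theorem \ref{thm:DG} only in this form.
\end{rem}

\section{Reduction of matrices over the Witt vectors}\label{sec:reduction}
The goal of this section is the following statement.

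\begin{prop}\label{prop:detect}
The ring $R$ is tame or wild. Consequently it is tame if $\pa_R(\bn)/|\bn|$ is bounded, and wild otherwise.
\end{prop}

The second sentence follows from the first and Lemma \ref{lem:par}.

\subsection{Stages}
A \emph{base} is a finite product $A=\prod A_i$ of rings $W$ or $W[x,h^{-1}]$ with $\bar h\ne0$. Accordingly we call the index $i$ a \emph{constant} or a \emph{variable vertex}. An $A$-module $V=(V_i)$ is \emph{standard} if $V_i$ is finite free over $W$ at constant vertices and a finite sum of blocks $J_d(\la)$ at variable vertices. From now on $V,V'$ are standard. Every $A$-linear map $\bar V\to\bar V'$ lifts to an $A$-linear map $V\to V'$, as one sees on blocks.

Given nonzero projective $\sR\times\sO$-modules $P_i$, put $P(V)=\bigoplus P_i\otimes V_i$. The ring $A_{ij}=A_i\otimes A_j$ acts on $\Hom_W(V_i,V'_j)$ through the source and the target. Let $X$ stand for $\Hom$ or $B$. An \emph{$X$-operator of type $(i,j)$} is an element $\xi\in X(P_i,P_j)\otimes A_{ij}$. It defines a map
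\[\Hom_W(V_i,V'_j)\to X(P(V),P(V')),\qquad\varphi\mapsto\xi[\varphi],\]
by the rule $(\xi_0\otimes a)[\varphi]=\xi_0\otimes a\varphi$. For $A$-linear $g$ we have
\begin{equation}\label{eq:linear}
P(g)\xi[\varphi]=\xi[g\varphi],\qquad\xi[\varphi]P(g)=\xi[\varphi g].
\end{equation}
For a set $\Xi$ of operators, $\Xi(V,V')$ denotes the group generated by all their values.

\begin{lem}\label{lem:member}
If all values of an operator $\xi$ of type $(i,j)$ lie in the groups $\Xi(V,V')$, then $\xi$ is an $A_{ij}$-linear combination of members of $\Xi$ of type $(i,j)$.
\end{lem}
\begin{proof}
Let $Q$ be the quotient of $X(P_i,P_j)\otimes A_{ij}$ by these combinations. It is finitely generated and killed by a power of $p$. So the maximal ideals in its support have the form $(p,x-[\la],y-[\mu])$, where we omit the variable of a constant vertex. We have
\[\Hom_W(J_d(\la),J_d(\mu))\cong A_{ij}/((x-[\la])^d,(y-[\mu])^d).\]
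The hypothesis therefore puts the class of $\xi$ in $\mathfrak n^dQ$ for every such maximal ideal $\mathfrak n$ and every $d$. It vanishes by Krull's intersection theorem.
\end{proof}

A \emph{stage} consists of the following data, subject to the axioms below:
\begin{itemize}
\item a base $A$, modules $P_i$, and elements $b_i\in B(P_i,P_i)\otimes A_i$;
\item a list $u_1,\dots,u_\ell$ of $B$-operators, of types $(i_r,j_r)$;
\item a set $\cN$ of $\Hom$-operators.
\end{itemize}
The $b_i$ define $b(V)\in B(P(V),P(V))$. Put $U_r=\{u_l\mid l>r\}$ and $df=fb(V)-b(V')f$. Then $dP(g)=0$ for $A$-linear $g$, and $d$ takes an operator to an operator of the same type. The \emph{matrices of the stage} are the $(P(V),b(V)+u)$ with $u\in U_0(V,V)$. In the axioms, inclusions refer to groups of values for all standard modules.
\begin{itemize}
\item[(S1)] The operator $u_r$ induces an isomorphism
$\Hom_k(\bar V_{i_r},\bar V'_{j_r})\to U_{r-1}(V,V')/U_r(V,V')$.
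\item[(S2)] All sufficiently long products of values of $\cN$ vanish. Moreover $d\cN\subset U_0$ and $\cN U_{r-1}+U_{r-1}\cN\subset U_r$.
\item[(S3)] If $u,u'\in U_0$ and $f(b(V)+u)-(b(V')+u')f\in U_0$, then $f=P(g)+\nu$ with $g\in\Hom_A(V,V')$ and $\nu\in\cN(V,V')$.
\item[(S4)] Either $U_0\subset B^+$, or $U_r=B^+$ for some $r\ge1$.
\end{itemize}
The \emph{norm} of such a matrix is the length $\sum_r\rk V_{i_r}\rk V_{j_r}$ of $U_0(V,V)$.

There is an initial stage containing all matrices. Its vertices are constant, the $P_i$ are the indecomposable projectives, $b_i=0$, and $\cN$ consists of the radicals of the rings $\End(P_i)$. Its list consists of the nonzero powers of a uniformizer in each $\cO_j/\fc\cO_j$, by increasing exponent starting from $0$.

Deleting a vertex of a stage, or inverting a further polynomial at a variable vertex, again gives a stage.

\subsection{Reduction steps}
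Consider a stage with $\ell>0$, and let $(i,j)$ be the type of $u_1$. By Lemma \ref{lem:member}, for $\nu\in\cN$ of type $(i,j)$ we can write $d\nu\equiv a_\nu u_1$ modulo $U_1$, with $a_\nu\in A_{ij}$. For the other types $d\nu$ has values in $U_1$. Let $\fa\subset\bar A_{ij}$ be the ideal generated by the $\bar a_\nu$.

If $u\equiv u_1[\varphi]$ and $u'\equiv u_1[\varphi']$ modulo $U_1$, and $f=P(g)+\nu$ as in (S3), then
\begin{equation}\label{eq:key}
f(b(V)+u)-(b(V')+u')f\equiv u_1[g\varphi-\varphi'g]+d\nu\pmod{U_1}.
\end{equation}
Under (S1), the class of $d\nu$ lies in $\fa\Hom_k(\bar V_i,\bar V'_j)$.

\begin{lem}\label{lem:regular}
If $\fa=(1)$, there is a stage such that every matrix of the given stage is isomorphic to one of its matrices, with norm smaller by $\rk V_i\rk V_j$.
\end{lem}
\begin{proof}
Choose a linear combination $\nu_0$ of members of $\cN$ with $d\nu_0\equiv u_1$ modulo $U_1$. Remove $u_1$ from the list. Replace each $\nu\in\cN$ of type $(i,j)$ by $\nu-a_\nu\nu_0$ and adjoin $p\nu_0$. Call the new set $\cN'$.

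Only (S3) needs an argument. Given $f$ as in the new (S3), the old axiom lets us write $f=P(g)+\nu'+\nu_0[\psi]$ with $\nu'\in\cN'(V,V')$. By \eqref{eq:key}, $\psi$ is divisible by $p$, as required.

If $u\equiv u_1[\varphi]$, put $f=1-\nu_0[\varphi]$. By (S2) its inverse is a polynomial in $\nu_0[\varphi]$. Then $f(b(V)+u)f^{-1}-b(V)=(df+fu)f^{-1}$ lies in $U_1$.
\end{proof}

\begin{lem}\label{lem:subst}
\begin{enumerate}
\item If $i,j$ are constant and $\fa=0$, the conclusion of Lemma \ref{lem:regular} holds.
\item Let $v$ be a variable vertex, let $\Omega\subset k$ be finite, and let $n\ge1$. There is a stage containing all matrices of the given stage with $\rk V_v\le n$, with unchanged norm, in which the blocks of $V_v$ with eigenvalue in $\Omega$ are carried by constant vertices.
\end{enumerate}
\end{lem}
\begin{proof}
We construct a base $A^*$ and a functor $V^*\mapsto V$ on standard modules. Each component of $V$ will be a prescribed sum of copies of components of $V^*$, which we call \emph{slots}. We also specify integer weights on the slots, a map $\varphi_0:V_i\to V_j$, and groups $\Theta$ of $A$-linear maps. Unmentioned vertices are unchanged, and unmentioned weights are zero.

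\emph{Case (1), $i=j$.} Put $A_i^*=W[x]$, let $V_i$ be the underlying $W$-module of $V_i^*$, and let $\varphi_0=x$. Let $\Theta$ consist of the maps at the vertex $i$ that are divisible by $p$.

\emph{Case (1), $i\ne j$.} Add a constant vertex $z$, and put $V_i=V_i^*\oplus V_z^*$ and $V_j=V_j^*\oplus V_z^*$. Let $\varphi_0$ be the identity on $V_z^*$ and zero on $V_i^*$. Give the slots of types $j,z,i$ the weights $-1,0,1$. Let $\Theta$ be generated by the maps at $i$ or $j$ that are divisible by $p$, and those that go from one slot to a slot of larger weight.

\emph{Case (2).} We may assume that $\Omega$ consists of eigenvalues allowed at $v$. Invert $x-[\la]$ in $A_v$ for $\la\in\Omega$, and add constant vertices $(\la,d)$ for $\la\in\Omega$ and $d\le n$. Put $\varphi_0=0$ and
\[V_v=V_v^*\oplus\bigoplus J_d(\la)\otimes V^*_{(\la,d)}.\]
The basis vector $(x-[\la])^a$ of $J_d(\la)$ defines a slot of weight $2a-d$. Let $\Theta$ be generated by the tensor products of non-invertible $A_v$-linear maps between these blocks with arbitrary $W$-linear maps.

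In each case the following facts hold.
\begin{itemize}
\item Modulo $p$, the elements of $\Theta$ strictly raise weights and commute with $\varphi_0$.
\item An $A$-linear map commuting with $\varphi_0$ modulo $p$ is the sum of an element of $\Theta$ and a map induced by an $A^*$-linear map.
\end{itemize}
In the first case, the second fact is the lifting property of standard modules.

Define $P^*(V^*)=P(V)$ and $b^*(V^*)=b(V)+u_1[\varphi_0]$. In (1), remove $u_1$. Restricting an operator to a pair of slots gives an operator over $A^*$. Replace each remaining $u_r$ by these restrictions, ordered by increasing difference between the weights of target and source. Let $\cN^*$ consist of the restrictions of $\cN$ and the operators giving $P(\Theta)$.

The new chain refines the old one, starting from $U_1$ in (1) and from $U_0$ in (2). This gives (S1) and (S4).

For (S2), note that a long product of elements of $\Theta$ is divisible by a high power of $p$. By \eqref{eq:linear}, the values of $\cN$ absorb $P(\Theta)$. Hence long products of values of $\cN^*$ vanish. By \eqref{eq:linear} and the first fact, $P(\Theta)$ moves each term of the new chain into the next; so does $\cN$. The inclusion for the new $d$ is clear in (2). In (1) it follows from \eqref{eq:key}, since $\fa=0$.

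For (S3), write $f=P(g)+\nu$ by the old axiom. In (1), formula \eqref{eq:key} shows that $\bar g$ commutes with $\bar\varphi_0$. In both cases we conclude by the second fact.

Finally, in (1) we can conjugate any matrix by some $P(g)$ so that $\bar\varphi$ is in Jordan form if $i=j$, and in rank normal form if $i\ne j$. It is then a matrix of the new stage.
\end{proof}

\subsection{Critical stages}
\begin{lem}\label{lem:critical}
Suppose that $\bar A_{ij}/\fa$ has infinite dimension over $k$. Suppose also that either all matrices of the stage are generating, or $B^+\subset U_1$. Then $R$ is wild.
\end{lem}
\begin{proof}
For a $W\langle X,Y\rangle$-module $Z$, put $Z_0=Z^2$ and $Z_1=\dots=Z_5=Z$. Let $v_r:Z_0\to Z_r$ be the five maps
\[(1,0),\quad(0,1),\quad(1,1),\quad(1,X),\quad(1,Y).\]
A morphism between the reductions of two such diagrams is given on every copy of $\bar Z$ by one homomorphism $\gamma:\bar Z\to\bar Z'$. We construct $V=V(Z)$ and $\varphi=\varphi(Z)$ with the following property.
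\begin{itemize}
\item[$(*)$] If $\bar g:\bar V(Z)\to\bar V(Z')$ is $A$-linear and $\bar g\bar\varphi-\bar\varphi'\bar g\in\fa\Hom_k(\bar V_i,\bar V'_j)$, then $\bar g$ acts on the multiplicity spaces of all indecomposable summands by one homomorphism $\gamma:\bar Z\to\bar Z'$.
\end{itemize}

Suppose first that only one of $i,j$ is variable. Then $\fa=0$. If $j$ is variable, take $V_i=Z_0$, $V_j=\bigoplus_{r=1}^5J_1(\la_r)\otimes Z_r$ with distinct $\la_r$, and $\varphi=(v_r)$. If $i$ is variable, use the diagram with the corresponding five columns instead.

Suppose next that both vertices are variable; they may coincide. The scheme defined by $\fa$ has positive dimension. So there is a surjection $\bar A_{ij}/\fa\to k[\ep]/(\ep^2)$, centered at some point $(\la,\mu)$. Let $V$ be the sum of
\[\bigoplus_{c=0}^5J_{24-2c}(\la)\otimes Z_c\ \text{ at }i,\qquad
\bigoplus_{r=0}^5J_{2+2r}(\mu)\otimes Z_r\ \text{ at }j.\]
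Choose cyclic generators of the duals of the first six blocks and of the last six blocks. A map from the first sum to the second then reduces to a $6\times6$ block matrix over $k[\ep]/(\ep^2)$. Choose $\varphi$, with entries in $W\langle X,Y\rangle$, reducing to the matrix whose nonzero entries are
\[\varphi_{00}=1,\qquad\varphi_{r,6-r}=1,\qquad\varphi_{r0}=\ep v_r\qquad(1\le r\le5).\]

A map from one block to a block longer by at least two has image divisible by the square of the local parameter. Hence the condition in $(*)$ gives an equation $G\varphi=\varphi'H$ with $G,H$ upper triangular. Modulo $\ep$, their diagonal entries are the maps induced on multiplicity spaces.

Read the equation modulo $\ep$. It gives $G_{00}\equiv H_{00}$. It also shows that the lower right $5\times5$ part of $G$ is lower triangular, hence diagonal, with $G_{rr}\equiv H_{6-r,6-r}$. The entry $(r,0)$ of the equation now gives $G_{rr}v_r\equiv v'_rH_{00}$ modulo $\ep$. This proves $(*)$.

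Let $M(Z)$ be the matrix $(P(V),b(V)+u_1[\varphi])$. Let $f$ intertwine $M(Z)$ and $M(Z')$ modulo $U_1$. By (S3) and \eqref{eq:key}, we have $f=P(g)+\nu$ with $\bar g$ as in $(*)$. By (S2) and \eqref{eq:linear}, $\cN(V,V)$ generates a nilpotent ideal in the ring generated by it and $P(\End_AV)$. We draw two conclusions.

First, if $f$ is an isomorphism of matrices, apply this description to $f$ and its inverse. It follows that $\bar g$ is invertible, so $\bar Z\cong\bar Z'$. Second, let $Z=Z'$ with $\bar Z$ indecomposable. Then $\gamma$ is nilpotent or invertible, and so are $\bar g$ and $f$. Thus $M(Z)$ is indecomposable.

If $B^+\subset U_1$, the second conclusion shows that even the representation of the star quiver defined by $M(Z)$ is indecomposable. Its dimension exceeds one, so all its arrows are surjective. This representation depends additively on $\bar Z$ alone. Hence $M(Z)$ is generating for every $Z$, under either hypothesis of the lemma. Lifting its coefficients from $\sO$ to $\cO$ gives the required family, by Lemma \ref{lem:matrix}(1).
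\end{proof}

\subsection{Proof of Proposition \ref{prop:detect}}
Assume that $R$ is not wild. We claim that for any stage and any fixed ranks of the $V_i$, the generating matrices belong, up to isomorphism, to finitely many stages with $\ell=0$. We use induction on the norm and, for equal norm, on the sum of the ranks at variable vertices.

Delete the vertices of rank zero. If $U_0\subset B^+$, whether a matrix is generating depends only on the indecomposable summands of $V$. For $J_d(\la)$ the condition is the same as for $J_1(\la)$, and it is open in $\la$. By deleting vertices and localizing, we may then assume that all matrices are generating. If $U_0\not\subset B^+$, then $B^+\subset U_1$ by (S4).

We may assume $\ell>0$. By Lemma \ref{lem:critical}, $\bar A_{ij}/\fa$ has finite dimension. If $i,j$ are constant, Lemma \ref{lem:regular} or Lemma \ref{lem:subst}(1) lowers the norm. Otherwise $\fa$ contains a nonzero polynomial in the variable of a vertex $v\in\{i,j\}$. Let $\Omega$ be its set of roots. For matrices with an eigenvalue in $\Omega$ at $v$, Lemma \ref{lem:subst}(2) lowers the rank at variable vertices. The other matrices belong to a localized stage with $\fa=(1)$, where Lemma \ref{lem:regular} lowers the norm. Each step preserves $P(V)$, so only finitely many new ranks occur. This proves the claim.

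Apply it to the initial stage. An indecomposable matrix of a stage with $\ell=0$ is $b(V)$, where $V$ is $W$ at a constant vertex or $J_d(\la)$ at a variable vertex. For lattices of fixed rank, $d$ is bounded. For each $d$, substitute into $b_i$ the $d\times d$ Jordan matrix with eigenvalue $x$, lift the coefficients to $\cO$, and localize so that the result is generating. Together with finitely many constant families, these families show that $R$ is tame. \qed

\section{The tame case}\label{sec:tame}
\subsection{Degeneration to equal characteristic}
Normalize the valuation on every branch so that $t$ has value $1$. Filter $\cO$ by the minimum of these valuations, and give $R$ the induced filtration. As $p\in t\cO$, the graded rings are $k$-algebras. We may write $\gr\cO=\prod k[\tau_j]$, with the class of $t$ equal to $(\tau_j^{e_j})_j$.

Let $R^\flat$ be the completion of $\gr R$ in $\cO^\flat=\prod k[[\tau_j]]$. It is a reduced local ring containing $t^N\cO^\flat$. Its normalization is $\cO^\flat$, and its multiplicities $e_j$ are those of $R$.

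\begin{prop}\label{prop:degenerate}
We have $\pa_R(\bn)\le\pa_{R^\flat}(\bn)$ for every $\bn$.
\end{prop}
\begin{proof}
Let $Y$ be the set of pairs $(b,f)$, where $b$ is a generating matrix on $P_\bn$ and $fb=bf$. The orbit of $b$ has dimension $\dim\End(P_\bn)-\dim\End(b)$. So every fiber of the map from $Y$ to classes of lattices has dimension $\dim\End(P_\bn)$, and
\[\pa_R(\bn)=\dim Y-\dim\End(P_\bn).\]
The last term is the same for $R^\flat$. It remains to compare $Y$ with its analogue $Y^\flat$.

Use coordinates $\sum[c_\alpha]\omega_\alpha$ on $\sR$ and $\sO$, where the $\omega_\alpha$ lift homogeneous bases of $\gr\sR$ and $\gr\sO$. Give $c_\alpha$ the weight $\deg\omega_\alpha$. We claim that the coefficient $F_\alpha$ of $\omega_\alpha$ in an entry of $fb-bf$ has weight at most $\deg\omega_\alpha$, and that its part of exactly this weight is the corresponding coefficient for $R^\flat$.

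Indeed, expanding the products gives a sum of terms $[g]\omega_\alpha$ with $g$ of weight at most $\deg\omega_\alpha$. The terms with equality compute the same expression in the graded rings. Collect the terms by increasing degree, using the Witt addition formula
\[[g]+[g']=[g+g']+\sum_{l\ge1}p^l[s_l(g,g')].\]
Here $s_l$ is a polynomial in $p$-power roots of $g,g'$, homogeneous of degree one in $g,g'$. So $s_l(g,g')$ still has weight at most $\deg\omega_\alpha$, while $p^l\omega_\alpha$ lies in a strictly higher term of the filtration. The carries therefore contribute only to lower weights. This proves the claim.

Take $p$-power roots of the coordinates and rescale the weights, so that the $F_\alpha$ are polynomials and the weights are non-negative integers. Write $\ep\cdot c$ for the resulting action of $k^\times$. The equations
\[\ep^{\deg\omega_\alpha}F_\alpha(\ep^{-1}\cdot c)=0\]
are polynomial in $\ep$. The open condition of being generating involves only coordinates of weight zero. Together they define a family over the affine line, with fiber $\ep\cdot Y$ at $\ep\ne0$ and fiber $Y^\flat$ at $0$.

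Let $Y_1$ be an irreducible component of $Y$. The closure of $\{(\ep\cdot c,\ep)\mid c\in Y_1,\ \ep\ne0\}$ in this family is irreducible of dimension $\dim Y_1+1$. It meets $\ep=0$, since the weights are non-negative. By the principal ideal theorem, $\dim Y^\flat\ge\dim Y_1$.
\end{proof}

\subsection{Rings satisfying (T)}
\begin{prop}\label{prop:tame}
If $R$ satisfies \textup{(T)}, it is tame.
\end{prop}
\begin{proof}
Put $r=5-e$. The ring $R^\flat$ contains $t$, the element $(c_jt^r)_j$, and $t^N\cO^\flat$. Modify the second element as follows. On a branch with $e_j=2$, add $\tau_j^{2N+1}$. If two branches have the same $c_j$, add $t^N$ on one of them. Call the result $z\in R^\flat$.

The subring $k[[t,z]]$ has normalization $\cO^\flat$. Its equation is a product, over the distinct values $c$ of the $c_j$, of factors of the forms
\[z-ct^r,\qquad(z-ct^r)^2-t^{2N+1},\qquad(z-ct^r)(z-ct^r-t^N).\]
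For $e=4$ this is a union of two double points with no common tangent. For $e=3$ it is a union of a double point $A_n$, $n\ge3$, and a smooth branch meeting it with intersection number $4$. In both cases it has type $T_{ab}$.

So $R^\flat$ is tame by Theorem \ref{thm:DG}. Remark \ref{rem:DG} and Proposition \ref{prop:degenerate} give $\pa_R(\bn)\le|\bn|$, and Proposition \ref{prop:detect} shows that $R$ is tame.
\end{proof}

\section{The wild case}\label{sec:wild}
\subsection{Artinian pairs}
Let $\La\subset A$ be commutative $W$-algebras of finite length, with $\La$ local. Let $\pa(\La,A;n)$ be the dimension of the set of $\GL_n(A)$-orbits of $\La$-submodules of $A^n$ that span it over $A$. Call the pair \emph{large} if $\pa(\La,A;n)/n$ is unbounded.

\begin{lem}\label{lem:overring}
Let $R\subset R'\subset D\subset\cO$ be rings, with $R'$ local. Let $\fb\subset R'$ be an ideal of $D$ of finite colength contained in $\fj$. If $(R'/\fb,D/\fb)$ is large, then $R$ is wild.
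\end{lem}
\begin{proof}
The inverse image of a spanning submodule is an $R$-lattice $L\subset D^n$ with $DL=D^n$. An isomorphism between two such lattices therefore lies in $\GL_n(D)$. Hence $\pa_R(n,\dots,n)\ge\pa(R'/\fb,D/\fb;n)$. Apply Proposition \ref{prop:detect}.
\end{proof}

We also need the usual semicontinuity over a field, cf.\ \cite{DG3}. Let $K$ be an algebraic closure of $k(\ep)$.

\begin{lem}\label{lem:special}
Let $\La$ be a finite-dimensional local $k$-algebra, and let $\mathcal A$ be a commutative $\La[\ep]$-algebra with a finite basis containing $1$. If the fiber $(\La_K,\mathcal A_K)$ is large over $K$, then $(\La,\mathcal A/\ep\mathcal A)$ is large.
\end{lem}
\begin{proof}
In any geometric fiber, a spanning submodule contains a basis, because the ground field is infinite. So it suffices to consider submodules $L$ containing $\La^n$. They form a projective scheme $\mathcal G$ over the affine line.

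The class of $L$ in its fiber consists of the $\beta^{-1}L$, where $\beta$ is an invertible matrix with columns in $L$. Its dimension is $n\dim L-\dim\End L$, where $\End L$ is the algebra of matrices preserving $L$. The locus $\mathcal G^{\le i}$ where this number is at most $i$ is closed. The number of parameters in the fiber at $\ep$ is $\max_i(\dim\mathcal G^{\le i}_\ep-i)$, and it is upper semicontinuous by properness.
\end{proof}

\subsection{Multiplicity at least four}
\begin{prop}\label{prop:four}
If $e\ge5$, or if $e=4$ and \textup{(T)} fails, then $R$ is wild.
\end{prop}
\begin{proof}
Let $e\ge5$. The spanning subspaces of dimension $2n$ in $(\cO/t\cO)^n$ form a nonempty open subset of a Grassmannian of dimension $2(e-2)n^2$. The group has dimension $en^2$. So $(k,\cO/t\cO)$ is large, and Lemma \ref{lem:overring} applies with $R'=R+t\cO$.

Let $e=4$ and suppose that (T) fails. The residue vectors of the elements of $t^{-1}\fm$ form a subspace of $k^s$. Each of them is constant on a set of branches of total multiplicity at least $3$. As $k$ is infinite, one such set $\Sigma$ works for all of them. Choose $\Sigma$ minimal, and let $D\subset\cO$ consist of the elements whose residues agree on $\Sigma$. Then $\fm\subset tD$. By Lemma \ref{lem:overring} with $R'=W+tD$, it suffices to show that $(k,D/tD)$ is large.

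The $k$-algebra $D/tD$ has dimension $4$. If $\Sigma$ has total multiplicity $3$, it is the product of $k$ and a local algebra of dimension $3$. Otherwise the branches have multiplicities $(4)$ or $(2,2)$. In the last case $D$ is obtained by gluing two discrete valuation rings at their closed points, and $t$ has order two on each. So $D/tD$ is the fiber at $\ep=0$ of one of the algebras
\begin{gather*}
k\times k[x]/(x^3),\qquad k\times k[x,y]/(x^2-\ep y,xy,y^2),\\
k[x]/(x^3(x-\ep)),\qquad k[x,y]/(xy,x^2+y^2+\ep x),
\end{gather*}
regarded as families over $k[\ep]$. Each is free of rank $4$, with geometric generic fiber $K\times K[x]/(x^3)$.

By Lemma \ref{lem:special}, it remains to see that $(K,K\times K[x]/(x^3))$ is large. Consider
\[K+\bigl(zK[[z]]\times x^3K[[x]]\bigr)\subset K[[z]]\times K[[x]].\]
This ring has infinite type and a branch of multiplicity $3$, so it is wild by Theorem \ref{thm:DG}. We can add copies of its two branches to make the rank of a lattice constant. By Krull--Schmidt this loses no parameters. Remark \ref{rem:DG} now shows that the pair is large.
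\end{proof}

\subsection{Multiplicity three}
Here the relevant pairs need not contain a field. For $c\in W$ and $a\in W[\tau]$ of degree at most $2$, put
\[\La_c=W[t]/(t^2,p-ct),\qquad A_c=\La_c[\tau]/(\tau^3-ta(\tau)).\]

\begin{prop}\label{prop:transfer}
The number $\pa(\La_c,A_c;n)$ is independent of $c$, and the pair $(\La_c,A_c)$ is large.
\end{prop}
\begin{proof}
Put $E=A_c/tA_c=k[\tau]/(\tau^3)$. We first normalize the image $V\subset E^n$ of a spanning submodule. After changing the basis we have
\[V=k^n\oplus H(k^q),\qquad H=H_1\tau+H_2\tau^2,\]
with $H$ injective. By Kronecker's classification of pencils, $(H_1,H_2)$ is the sum of a part with $H_1=1$ and a part in which both matrices are partial permutation matrices. On the first part, the automorphism $(1+HH_2)^{-1}$ replaces $H$ by $\tau$. So we may assume that $H_1$ and $H_2$ are partial permutation matrices. There are finitely many such $V$, and we fix one.

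Put $\widetilde E=W[\tau]/(\tau^3)$. The same matrices define a direct summand $\widetilde V=W^n\oplus H(W^q)$ of the $W$-module $\widetilde E^n$. We claim that every $E$-linear endomorphism preserving $V$ lifts to an $\widetilde E$-linear endomorphism preserving $\widetilde V$.

Such an endomorphism has the form $g+Hf$, with constant matrices $g,f$ for which there is a constant matrix $h$ satisfying
\[gH_1=H_1h,\qquad gH_2+H_1fH_1=H_2h.\]
The nonzero entries of $H_1fH_1$ are distinct entries of $f$. So the scalar equations involving $f$ merely determine those entries. Each remaining equation says that an entry of $g$ or $h$ vanishes, or that two entries are equal. We can thus lift $g,h$ by Teichm\"uller representatives and solve for a lift of $f$. This proves the claim.

Let $\widetilde A=W[t,\tau]/(t^2,\tau^3-ta(\tau))$. Let $\widetilde M\subset\widetilde A^n$ be the inverse image of $\widetilde V$, and $M_c\subset A_c^n$ that of $V$. The module $\widetilde A^n/\widetilde M$ is $W$-free and killed by $t$, so $p-ct$ acts injectively on it. Hence $M_c=\widetilde M/(p-ct)\widetilde M$. In particular the vector space
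\[Q=M_c/tM_c=\widetilde M/(p,t)\widetilde M\]
and its projection to $V$ are independent of $c$.

A submodule $L$ with image $V$ contains $tM_c=tL$. These submodules therefore correspond to the subspaces of $Q$ that map onto $V$. They are classified by the action of the stabilizer of $V$ in $\GL_n(A_c)$. By the claim and the surjectivity of $\widetilde A\to A_c\times_E\widetilde E$, this stabilizer is the image of the stabilizer of $\widetilde M$ in $\GL_n(\widetilde A)$. Its image in $\GL(Q)$ is thus also independent of $c$. This proves the first assertion.

For the second, take $c=0$, so that $\La_0=k[t]/(t^2)$. Apply Lemma \ref{lem:special} to the family with $a$ replaced by $\bar a+\ep$. The generic algebra is $K[\tau]/(\tau^6)$, with $t=\tau^3/(\bar a+\ep)$. The generic pair classifies the lattices over
\[K+Kt+\tau^6K[[\tau]]\subset K[[\tau]].\]
This ring fails (F) and has only one branch. It is wild by Theorem \ref{thm:DG}, so the pair is large.
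\end{proof}

\begin{prop}\label{prop:three}
If $e=3$ and both \textup{(F)} and \textup{(T)} fail, then $R$ is wild.
\end{prop}
\begin{proof}
The failure of (F) gives $\fm=Wt+(R\cap t^2\cO)$. The failure of (T) gives $R\cap t^2\cO\subset t^2D$, where $D=W+\fj$. Hence
\[R\subset R'=W+Wt+t^2D.\]
Since $p\in\fm$, we have $R'/t^2D=\La_c$ for some $c$.

Suppose that $s\le2$. Then $D/tD$ is a local $k$-algebra of dimension $3$ with principal maximal ideal. This is clear for $s=1$. For $s=2$ it holds because $\fj/\fj^2$ has dimension $2$ and $t\notin\fj^2$. So $D/tD=k[\tau]/(\tau^3)$. Lifting $\tau$ gives a relation $\tau^3=ta(\tau)$ in $D/t^2D$, and comparison of lengths gives $D/t^2D=A_c$. Now apply Proposition \ref{prop:transfer} and Lemma \ref{lem:overring}.

Suppose that $s=3$. Then $\fj=t\cO$ and $R'=W+Wt+Wt^2+t^3\cO$. Put $\La=R'/t^3\cO$ and $A=\cO/t^3\cO$. The ring $\La$ is uniserial of length $3$ and maps isomorphically to each $\cO_j/t^3\cO_j$. So $A/\La$ is free of rank two over $\La$.

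Consider the submodules $L$ with $\La^n\subset L\subset\La^n+tA^n$. The graded pieces of $L/\La^n$ in degrees $1$ and $2$, for the filtration induced by the powers of $t$, form a flag
\[U_1\subset U_2\subset(k^3/k)\otimes_kk^n.\]
Every such flag occurs. An isomorphism between two of these submodules preserves $k^n$ modulo $t$, so it acts on the flags through $\GL_n(k)$. If $3\mid n$, the flags of dimensions $(2n/3,4n/3)$ form a variety of dimension $4n^2/3$. Hence $\pa(\La,A;n)\ge n^2/3$, and Lemma \ref{lem:overring} applies.
\end{proof}

\subsection{Finishing the proof of the main theorem}
If (F) holds, then $R$ has finite type and is tame. If (T) holds, it is tame by Proposition \ref{prop:tame}. If neither holds, then $e\ge3$, and $R$ is wild by Proposition \ref{prop:four} or Proposition \ref{prop:three}. By Lemma \ref{lem:par} a wild ring is not tame. This proves Theorem \ref{thm:main}. \qed

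\end{document}
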